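# A short elementary proof of Ghidelli's theorem on gaps between values of diagonal forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghidelli proved that there are arbitrarily long gaps between the values of a positive diagonal cubic form in three variables, and of a non-exceptional positive diagonal quartic form in four variables. We give a short proof for the same forms, with the same gap lengths and the same count of gaps. It uses Gauss sums, cubic and biquadratic reciprocity, and the elementary prime number estimates of Chebyshev and Mertens. It needs no equidistribution theorem, Chebotarev theorem or prime number theorem.

## 1. Introduction

Let $s\in\{3,4\}$ and let
$$F(\mathbf x)=a_1x_1^s+\dots+a_sx_s^s$$
have positive integer coefficients. A *value* of $F$ is a number $F(\mathbf x)$ with $\mathbf x\in\mathbb Z_{\ge0}^s$. A quartic form is *exceptional* if, up to a permutation of the variables, it equals
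$$a(c_1x_1)^4+b(c_2x_2)^4+4a(c_3x_3)^4+4b(c_4x_4)^4$$
for some positive integers $a,b,c_1,\dots,c_4$. **Throughout, $F$ is cubic, or quartic and not exceptional.** We write $\log_j$ for the $j$-fold iterated logarithm.

**Theorem 1.** *There is $\kappa=\kappa(F)>0$ with the following property. Let $N$ and $K\ge2$ be integers such that*
$$s=3,\qquad N>e^e,\qquad K<\kappa\frac{\sqrt{\log N}}{(\log_2N)^2},$$
*or*
$$s=4,\qquad N>e^{e^{e^e}},\qquad K<\kappa\frac{\log_3N}{\log_4N}.$$
*Then there are $K$ consecutive positive integers less than $N$, none of which is a value of $F$.*

This follows from a count of the gaps.

**Theorem 2.** *There is $\gamma=\gamma(F)\ge1$ with the following property. For an integer $K\ge2$ put*
$$T=\gamma K^2(\log K)^4\quad(s=3),\qquad T=\exp\exp(\gamma K\log K)\quad(s=4).$$
*If $N\ge4^{sT}$, then for at least $N/(2\cdot4^T)$ integers $n$ with $0\le n<N-K$, none of $n+1,\dots,n+K$ is a value of $F$.*

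### Previous work

Both results are due to Ghidelli. Theorem 1 is [G1, Theorems 1.1 and 1.2]. Theorem 2 is the counting theorem of [G1, §8.4], up to the choice of the unspecified constant $\gamma$. I know of no better bounds, and of no other proof in this generality.

Ghidelli finds many primes $p$ for which $F\equiv0\pmod p$ has fewer than $p^{s-1}$ solutions. He then combines them by the Chinese remainder theorem. Most of the work lies in finding the primes, for which he uses:

- class field theory and Weil's theorem on Jacobi sums as Hecke characters;
- Kubilius's prime number theorem for Hecke characters, uniform in the character, and the Erdős–Turán inequality;
- Kummer theory and an effective Chebotarev theorem;
- a table of sixteen values of a character sum, followed by a case analysis of the prime factors of the coefficients.

He also gives easier arguments for particular forms (see the last remark of [G1], and [G2]). For sums of four fourth powers, the primes $p\equiv5\pmod 8$ suffice. For sums of three cubes one can use non-cubic residues, at the price of shorter gaps.

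In related recent work, Beyer de Ryke [B] applies non-cubic residues to sums of cube-full numbers. Wang and Zhang [WZ] use primes at which the Fermat cubic has an excess of points, and obtain them from Hecke's equidistribution theorem.

### What is new

The contribution here is a simpler proof. We keep Ghidelli's framework: Gauss sums at the start, and the Chinese remainder construction and count at the end. We replace the method of finding the primes.

1. **One weighted average replaces equidistribution.** We exhibit a nonnegative weight against which the error term in the number of solutions has negative mean (§6). This needs only a Mertens-type estimate for finitely many fixed characters. That estimate is classical in nature, and we prove it in full by counting lattice points in a disc (§5).
2. **One identity replaces the table.** The relevant quartic character sum is $-5$ plus three nonnegative terms, one for each way of pairing the variables (§3).
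3. **A coset argument replaces the case analysis.** The identity reduces the problem to showing that three subgroups do not cover a group (§4).

## 2. Notation and textbook facts

Implied constants may depend on $F$. Put $e(z)=\exp(2\pi iz)$, $\zeta=e(1/s)$ and $A=a_1\cdots a_s$. From now on, $\pi$ denotes a prime of $\mathbb Z[\zeta]$. Let $B$ be the multiplicative group of positive rationals generated by the primes dividing $sA$.

For $\alpha\in\mathbb Z[\zeta]$ write $\|\alpha\|=|\alpha|^2$. Call $\alpha$ *primary* if $\alpha\equiv1\pmod3$ when $s=3$, and if $\alpha\equiv1\pmod{2+2i}$ when $s=4$. Let $\mathcal M$ be the set of primary elements coprime to $sA$. Each element of $\mathcal M$ is uniquely a product of primes in $\mathcal M$.

Let $\Pi$ be the set of $\pi\in\mathcal M$ whose norm is a rational prime, always written $p=\|\pi\|$. These norms are the primes $p\equiv1\pmod s$ with $p\nmid A$, each occurring twice. The other primes in $\mathcal M$ have the form $-\ell$, with $\ell$ a rational prime.

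Let $\chi_\alpha$ be the $s$-th power residue symbol modulo a primary $\alpha$. It is completely multiplicative in $\alpha$. For $\pi\in\Pi$, the symbol $\chi_\pi$ is a character of order $s$ modulo $p$.

We quote three standard facts.

**(G) Gauss sums** [IR, Ch. 8, §9.4, §9.9]. For $\pi\in\Pi$ and $0<r<s$, put $g_r=\sum_{x=1}^{p-1}\chi_\pi^r(x)e(x/p)$. Then
$$|g_r|=\sqrt p,\qquad g_{s-r}=\chi_\pi^r(-1)\,\overline{g_r},$$
and
$$g_1^3=-p\pi\quad(s=3),\qquad g_1^4=p\pi^2\quad(s=4).$$
(The cubic sign differs from [IR], where primary means $\equiv-1\bmod 3$.)

**(R) Reciprocity** [IR, Ch. 9], [L, Chs. 6–7]. Let $\alpha=x+y\zeta$ be primary. Then $\chi_\alpha(d)=\chi_d(\alpha)$ for every rational integer $d\equiv1\pmod s$ coprime to $\alpha$. If $s=3$, then $\chi_\alpha(-1)=1$ and $\chi_\alpha(3)=\zeta^{y/3}$. If $s=4$, then $\chi_\alpha(-1)=\chi_\alpha(4)$ and $\chi_\alpha(2)=i^{-y/2}$.

Consequently, for fixed $b\in B$, the function $\alpha\mapsto\chi_\alpha(b)$ on $\mathcal M$ depends only on $\alpha$ modulo $s^2A$.

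**(P) Chebyshev and Mertens** [HW, Ch. 22], [A, Ch. 7]. We have $\prod_{p\le X}p\le4^X$. For a fixed Dirichlet character $\xi$, the sum $\sum_{p\le X}\xi(p)(\log p)/p$ is $\log X+O(1)$ if $\xi$ is principal, and $O(1)$ otherwise.

## 3. Counting solutions modulo a prime

Define the local density
$$\sigma_M(n)=M^{1-s}\,\#\{\mathbf x\bmod M:\ F(\mathbf x)\equiv n\pmod M\}.$$
By the Chinese remainder theorem, it is multiplicative in $M$.

When $s=4$, let $G$ be the group of homomorphisms $\theta:B\to\{\pm1,\pm i\}$. For $\theta\in G$ put
$$b_{jk}=4a_j/a_k,\qquad \rho_{jk}=\operatorname{Re}\theta(b_{jk}).$$
Since $b_{jk}b_{kj}=2^4$, we have $\rho_{jk}=\rho_{kj}$. Define
$$E(\theta)=-5+2\sum_{jk|lm}(1+\rho_{jk})(1+\rho_{lm}),\tag{1}$$
where the sum runs over the three pairings $12|34$, $13|24$, $14|23$. Each $\chi_\pi$ with $\pi\in\Pi$ restricts to an element of $G$.

**Lemma 3.** *Let $\pi\in\Pi$. If $p\nmid n$, then*
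$$\sigma_p(n)\le1+81p^{(1-s)/2}.\tag{2}$$
*Define the real number $t(\pi)$ by*
$$\sigma_p(0)=1+(p-1)p^{-s/2}\,t(\pi).\tag{3}$$
*If $s=3$, then*
$$t(\pi)=-2\operatorname{Re}\Big(\overline{\chi_\pi}(A)\frac{\pi}{|\pi|}\Big).\tag{4}$$
*If $s=4$ and $\chi_\pi(A)=\pm1$, then*
$$t(\pi)=2\operatorname{Re}\Big(\overline{\chi_\pi}(A)\frac{\pi^2}{|\pi|^2}\Big)+E(\chi_\pi).\tag{5}$$

*Proof.* Write $\chi=\chi_\pi$ and $u_j=\bar\chi(a_j)$. For $p\nmid h$ we have $\sum_{x\bmod p}e(hx^s/p)=\sum_{r=1}^{s-1}\bar\chi^r(h)g_r$. Detecting the congruence with additive characters gives
$$\sigma_p(n)=1+p^{-s}\sum_{\mathbf r\in\{1,\dots,s-1\}^s}\Big(\prod_ju_j^{r_j}g_{r_j}\Big)\sum_{h=1}^{p-1}\bar\chi^{\,r_1+\dots+r_s}(h)\,e(-hn/p).$$
There are at most $81$ tuples $\mathbf r$. If $p\nmid n$, the inner sum has modulus at most $\sqrt p$, which proves (2).

If $n=0$, the inner sum is $p-1$ when $s\mid\sum r_j$, and $0$ otherwise. Hence
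$$t(\pi)=\sum_{s\,\mid\, r_1+\dots+r_s}\ \prod_j\frac{u_j^{r_j}g_{r_j}}{\sqrt p}.$$
By (G), the tuples $(1,\dots,1)$ and $(s-1,\dots,s-1)$ give the real parts in (4) and (5). For $s=3$ there are no other tuples.

For $s=4$, put $\varepsilon=\chi(-1)=\chi(4)$ and $\theta=\chi$. Then
$$g_1g_3=\varepsilon p,\qquad g_2^2=p,\qquad \prod_ju_j^2=1,\qquad \rho_{jk}=\varepsilon\operatorname{Re}(u_j\bar u_k).$$
The remaining tuples contribute as follows.

- The tuple $(2,2,2,2)$ gives $1$.
- The twelve permutations of $(1,3,2,2)$ give the terms $\varepsilon u_j\bar u_ku_l^2u_m^2=\varepsilon\bar u_ju_k$. Their sum is $2\sum_{jk|lm}(\rho_{jk}+\rho_{lm})$.
- The six permutations of $(1,1,3,3)$ give the terms $u_ju_l\bar u_k\bar u_m$. Expanding $4\rho_{jk}\rho_{lm}=(u_j\bar u_k+\bar u_ju_k)(u_l\bar u_m+\bar u_lu_m)$ for the three pairings produces each term twice. Their sum is therefore $2\sum_{jk|lm}\rho_{jk}\rho_{lm}$.

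These contributions add up to (1). ∎

For example, take $F=x_1^4+x_2^4+2x_3^4+2x_4^4$ and $\pi=-1+2i$. Then (5) gives $t=\frac65-1$, so $F$ has $129$ zeros modulo $5$, as a direct count confirms.

## 4. Using the hypothesis that $F$ is not exceptional

**Lemma 4.** *If $s=4$, there is $\theta\in G$ with $\theta(A)=\pm1$ and $E(\theta)\le-1$.*

*Proof.* For the pairings $jk|lm=12|34,\ 13|24,\ 14|23$, let $G_1,G_2,G_3$ respectively be the subgroups
$$\{\theta\in G:\ \theta(b_{jk})=\theta(b_{lm})=1\}.$$

It suffices to find $\theta\notin G_1\cup G_2\cup G_3$ with $\theta(A)=\pm1$. Indeed, we then have $\theta(b_{jk}b_{lm})^2=\theta(A)^2=1$, so $\theta(b_{jk})$ and $\theta(b_{lm})$ are both real or both imaginary. In the real case one of them is $-1$, and the summand in (1) is $0$. In the imaginary case the summand is $1$. The imaginary case cannot hold for all three pairings, because $\theta(b_{12}b_{23}b_{31})=\theta(8)^2$ is real. Thus $E(\theta)\le-5+4=-1$.

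If $A$ is not a square, choose a prime $\ell$ whose exponent $v_\ell(A)$ is odd, and take $\theta(b)=(-1)^{v_\ell(b)}$. Then $\theta(b_{jk}b_{lm})=\theta(A)=-1$ for every pairing, and we are done. So assume that $A$ is a square. The condition $\theta(A)=\pm1$ is now automatic.

Each of the three subgroups is proper. Otherwise, testing on the characters $b\mapsto i^{v_\ell(b)}$ shows that $b_{jk}$ and $b_{lm}$ are both rational fourth powers for some pairing. The fourth-power-free parts of $a_j$ and $a_k$ then have the same odd part, and their exponents of $2$ differ by $2$. So one of them is four times the other. The same holds for $a_l$ and $a_m$, which makes $F$ exceptional.

Let $\eta(b)=i^{v_2(b)}$, so that $\eta(4)=-1$. If $\eta$ lies in none of the subgroups, we are done. Otherwise renumber the variables so that $\eta\in G_1$. Then
$$(\eta(a_1),\eta(a_2),\eta(a_3),\eta(a_4))=(u,-u,v,-v)$$
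for some fourth roots of unity $u,v$.

*Suppose $v=\pm u$.* Swapping the indices $3$ and $4$ if necessary, assume $v=-u$. Then $\eta\in G_1\cap G_2$ and $\eta\notin G_3$. No group is the union of two proper subgroups, so there is $\theta\notin G_1\cup G_2$. Both $\theta$ and $\theta\eta$ lie outside $G_1\cup G_2$, and at most one of them lies in $G_3$.

*Suppose $v=\pm iu$.* Then $\eta(b_{13})$ and $\eta(b_{14})$ have order $4$. Take $\theta\notin G_1$. The four characters $\theta,\theta\eta,\theta\eta^2,\theta\eta^3$ lie outside $G_1$. They take distinct values at $b_{13}$, and also at $b_{14}$. So at most one lies in $G_2$ and at most one lies in $G_3$.

In both cases some character lies outside all three subgroups. ∎

## 5. A Mertens-type estimate

Say that a function $f:\Pi\to\mathbb C$ has *mean* $c$ if
$$\sum_{\pi\in\Pi,\ p\le X}f(\pi)\frac{\log p}{p}=c\log X+O(1)\qquad(X\ge1).$$
Means are linear in $f$ and respect complex conjugation. By (P), the constant function $1$ has mean $1$.

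The functions in the next lemma are examples of Hecke's characters, but we need none of their theory. The proof carries the classical arguments of Mertens (compare [A, Ch. 7]) over to $\mathbb Z[\zeta]$. Its implied constants may depend on $b$ and $n$. We will use only finitely many pairs $(b,n)$, determined by $F$.

**Lemma 5.** *Let $b\in B$, $n\in\mathbb Z$ and $\psi(\alpha)=\chi_\alpha(b)(\alpha/|\alpha|)^n$. Suppose that $n\ne0$, or that $s=4$ and $b$ is not a rational fourth power. Then $\psi$ has mean $0$.*

*Proof.* First let $s=4$ and $n=0$. For a nonsquare $d\in B$, the function $\chi_\pi(d^2)=\left(\frac dp\right)$ has mean $0$. This follows from (P), applied to the nonprincipal characters $\left(\frac{d}{\cdot}\right)$ and $\left(\frac{-d}{\cdot}\right)$. It settles the case where $b$ is a square. If $b$ is not a square, it shows that $\psi^2$ is not identically $1$.

We may therefore assume that $n\neq0$ or $\psi^2\not\equiv1$. Below, $\alpha$ and $\beta$ range over $\mathcal M$.

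*Step 1: cancellation over all elements.* We claim that
$$\sum_{\|\alpha\|\le X}\psi(\alpha)\ll\sqrt X,\qquad\sum_{\|\alpha\|\le X}\psi^2(\alpha)\ll\sqrt X.\tag{6}$$
The set $\mathcal M$ is a union of residue classes modulo $s^2A$. These classes form a multiplicative group $H$, and by (R) the map $\alpha\mapsto\chi_\alpha(b)$ is a character of $H$.

Each class is a translate of one lattice, whose cells have area $V$, say. The sum of $(\alpha/|\alpha|)^n$ over the elements of one class with $\|\alpha\|\le X$ equals
$$\frac1V\iint_{|z|^2\le X}(z/|z|)^n\,dx\,dy+O(\sqrt X),\qquad z=x+iy.$$
Indeed, $O(\sqrt X)$ cells meet the boundary circle, the integrand varies by $O(1/|\alpha|)$ on the cell at $\alpha$, and $\sum_{\|\alpha\|\le X}1/|\alpha|\ll\sqrt X$.

If $n\ne0$, the integral vanishes. If $n=0$, then $\psi$ is a nontrivial character of $H$, so the main terms cancel when we sum over the classes. The same argument applies to $\psi^2$. This proves (6).

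*Step 2: nonvanishing.* Put $L(u,\phi)=\sum_\alpha\phi(\alpha)\|\alpha\|^{-u}$, summed in order of norm. By (6) and partial summation, $L(u,\psi)$ and $L(u,\psi^2)$ converge and are differentiable for real $u>1/2$. Also $L(u,1)\ll1/(u-1)$ as $u\downarrow1$, since there are $O(X)$ elements of norm at most $X$.

For $u>1$, the Euler products and the inequality $3+4\cos y+\cos2y\ge0$ give
$$L(u,1)^3\,|L(u,\psi)|^4\,|L(u,\psi^2)|\ge1.$$
If $L(1,\psi)$ were $0$, the left side would be $O(u-1)$ as $u\downarrow1$. Hence $L(1,\psi)\ne0$.

*Step 3: passing to primes.* Let $\Lambda(\beta)=\log\|\lambda\|$ if $\beta$ is a positive power of a prime $\lambda\in\mathcal M$, and $\Lambda(\beta)=0$ otherwise. Then $\log\|\alpha\|=\sum_{\beta\mid\alpha}\Lambda(\beta)$. By (6), for $Y\ge1$,
$$\sum_{\|\alpha\|\le Y}\frac{\psi(\alpha)}{\|\alpha\|}=L(1,\psi)+O(Y^{-1/2}).$$
Therefore
$$\sum_{\|\alpha\|\le X}\frac{\psi(\alpha)\log\|\alpha\|}{\|\alpha\|}
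=\sum_{\|\beta\|\le X}\frac{\psi(\beta)\Lambda(\beta)}{\|\beta\|}\Big(L(1,\psi)+O\big(\sqrt{\|\beta\|/X}\,\big)\Big).$$
The left side is $O(1)$ by (6). The error terms total $O(1)$ by partial summation, because Chebyshev's bound gives $\sum_{\|\beta\|\le Y}\Lambda(\beta)\ll Y$. Dividing by $L(1,\psi)$, we get
$$\sum_{\|\beta\|\le X}\frac{\psi(\beta)\Lambda(\beta)}{\|\beta\|}=O(1).$$
The terms with $\beta\notin\Pi$ form an absolutely convergent series, and the lemma follows. ∎

## 6. Primes with few solutions

For primes $p\equiv1\pmod s$ with $p\nmid A$, put $\delta_p=\max(0,1-\sigma_p(0))$. For other primes put $\delta_p=0$. Thus $0\le\delta_p\le1$. Let $\Delta(T)=\sum_{p\le T}\delta_p$.

**Proposition 6.** *For all sufficiently large $T$,*
$$\Delta(T)\gg\frac{\sqrt T}{\log T}\quad(s=3),\qquad\Delta(T)\gg\log\log T\quad(s=4).$$

*Proof.* We first find a weight $w:\Pi\to[0,4]$ such that $wt$ has negative mean.

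For $s=3$, take $w=2-t$. By (4) we have $t=-\psi-\bar\psi$, where $\psi(\pi)=\chi_\pi(A^{-1})\pi/|\pi|$. Hence
$$wt=-2-2\psi-2\bar\psi-\psi^2-\bar\psi^2,$$
which has mean $-2$ by Lemma 5.

For $s=4$, take $\theta$ from Lemma 4 and let $\Gamma=B/B^4$, a finite group. Put
$$w(\pi)=\frac1{|\Gamma|}\sum_{b\in\Gamma}\bar\theta(b)\chi_\pi(b).$$
This is $1$ if $\chi_\pi$ agrees with $\theta$ on $B$, and $0$ otherwise. So (5) gives
$$wt=E(\theta)\,w+2\operatorname{Re}\big(\bar\theta(A)\,w\,\pi^2/|\pi|^2\big).$$
By Lemma 5, $w$ has mean $1/|\Gamma|$ and $w\,\pi^2/|\pi|^2$ has mean $0$. Hence $wt$ has mean $E(\theta)/|\Gamma|<0$.

In either case, call the mean $-c$. By (3), $-w(\pi)t(\pi)\le8p^{s/2-1}\delta_p$. Each $p$ comes from two primes $\pi$. So, uniformly in $X\ge1$ and $C\ge2$,
$$c\log C-O(1)\le16\sum_{X<p\le CX}\delta_p\,p^{s/2-2}\log p.$$
Fix $C$ so large that the left side is at least $16$. Then
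$$\sum_{X<p\le CX}\delta_p\ge\frac{X^{2-s/2}}{\log(CX)}\qquad(X\ge1).$$
For $s=3$, take $X=T/C$. For $s=4$, the interval $(C^{j-1},C^j]$ contributes at least $1/(j\log C)$, and we sum over $1\le j\le\log T/\log C$. ∎

## 7. Constructing the gaps

This section follows Ghidelli's construction.

*Proof of Theorem 2.* Write $\Delta=\Delta(T)$. If $\gamma$ is large enough, then for every $K\ge2$,
$$\frac\Delta K\ge1+\log(64K)+81\sum_{p\le T}p^{(1-s)/2}.\tag{7}$$
To see this, apply Proposition 6; the following implied constants are independent of $\gamma$ and $K$.

- For $s=4$, the left side is $\gg\gamma\log K$ and the right side is $\ll\log K$.
- For $s=3$, we have $\log T\ll\log\gamma\,\log K$. So the left side is $\gg(\sqrt\gamma/\log\gamma)\log K$. The right side is $\ll\log K+\log T\ll\log\gamma\,\log K$.

Since $\delta_p\le1$, we can greedily choose disjoint sets $P_1,\dots,P_K$ of primes $p\le T$ with $\delta_p>0$ such that
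$$\frac\Delta K-1\le\sum_{p\in P_k}\delta_p\le\frac\Delta K\qquad(1\le k\le K).$$
These sets are nonempty by (7). Let $M$ be the product of all the chosen primes, so that $5^K\le M\le4^T$. Choose $n_0$ with $n_0\equiv-k\pmod p$ for all $k$ and all $p\in P_k$.

For $p\mid M$ we have $\sigma_p(0)=1-\delta_p<1$, so (2) holds for every $n$. By multiplicativity and (7), for $1\le k\le K$,
$$\sigma_M(n_0+k)\le\exp\Big(-\sum_{p\in P_k}\delta_p+81\sum_{p\le T}p^{(1-s)/2}\Big)\le\frac1{64K}.$$

Now let $N\ge4^{sT}\ge M^s$. If $F(\mathbf x)<N$, then $0\le x_j<N^{1/s}$ for each $j$. This interval contains at most $2N^{1/s}/M$ integers in any class modulo $M$. Hence the number of values of $F$ below $N$ that are congruent to $n_0+k$ modulo $M$ is at most
$$M^{s-1}\sigma_M(n_0+k)\Big(\frac{2N^{1/s}}M\Big)^s\le\frac N{4KM}.$$

Since $K\le M$ and $N/M\ge8$, there are at least $N/M-2\ge3N/(4M)$ integers $n\equiv n_0\pmod M$ with $0\le n<N-K$. Summing the last bound over $k$, at most $N/(4M)$ of them have a value of $F$ among $n+1,\dots,n+K$. At least $N/(2M)\ge N/(2\cdot4^T)$ remain. ∎

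*Proof of Theorem 1.* Take $\kappa=1/(6\gamma)$. Since $s\log4<6$, Theorem 2 applies once $6T\le\log N$.

If $s=3$, then $\log K\le\log_2N$. So $T\le\gamma\kappa^2\log N\le\frac16\log N$.

If $s=4$, then $\log K\le\log_4N$, so $\gamma K\log K\le\frac12\log_3N$. Hence $T\le\exp\sqrt{\log_2N}\le\frac16\log N$, where the last step uses $\log_2N>e^e$. ∎
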